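\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\ahat}{\widehat{a}}
\newcommand{\bhat}{\widehat{b}}
\newcommand{\chat}{\widehat{c}}
\newcommand{\sigmahat}{\widehat{\sigma}}
\newcommand{\Yhat}{\widehat{Y}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\What}{\widehat{W}}
\newcommand{\Phat}{\widehat{\P}}
\newcommand{\Ehat}{\widehat{\E}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1: \textit{#2}.\quad}

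\begin{document}

\title[Mimicking an It\^o process by resampling]
{Mimicking an It\^o process by resampling:\\ a short proof of the Brunick--Shreve theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an It\^o process with integrable drift and covariance, and a state computed from it by a continuous updating function, Brunick and Shreve constructed a weak solution of a stochastic differential equation whose state has the same law at each fixed time. We give a short, self-contained proof of their theorem in its full generality. At the times of a deterministic partition we redraw the sample point, given the current state. One $L^1$ estimate then shows that every weak limit of the resulting processes solves the required martingale problem.
\end{abstract}

\subjclass[2020]{60H10, 60G44, 91G20}
\keywords{It\^o process, mimicking theorem, Markovian projection, martingale problem}

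\maketitle

\section{Introduction}\label{SIntro}

We give a short proof of the theorem of Brunick and Shreve \cite[Theorem~3.6]{BS} that an It\^o process can be replaced by a weak solution of a stochastic differential equation (SDE) without changing the law of a chosen state at any fixed time. The state may be the process itself, or it may include functionals such as the running maximum or the running integral. The drift and covariance need only be integrable, and the covariance may degenerate. In finance, the theorem allows one to pass from a stochastic volatility model to an SDE while keeping the prices of options written on the state.

The subject begins with Krylov \cite{Kry} and Gy\"ongy \cite{G}. Gy\"ongy matches the one-dimensional marginals of an It\^o process with bounded coefficients and uniformly nondegenerate covariance, and Dupire \cite{Dup} introduces the corresponding local volatility models. Brunick and Shreve \cite{BS} remove both restrictions and allow general states. They concatenate pieces of the original process at random times and pass to a weak limit. Larsson and Long \cite{LL} extend that method to processes with jumps. These two papers contain the only proofs of the full theorem that we know.

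Lacker, Shkolnikov and Zhang \cite{LSZ} observe that, when the state is the process itself, the result follows in a few lines from the superposition principle of Figalli \cite{Fig} and Trevisan \cite{Tre}. The work is then done by that principle, which does not cover general updating functions (see the introduction of \cite{LL}). Bhatt and Borkar \cite{BB}, Kurtz and Stockbridge \cite{KuSt} and Athreya, Borkar and Gadhiwala \cite{ABG} obtain related results for controlled martingale problems, under hypotheses on a generator for the state.

Here we keep the plan of \cite{BS}, which is to glue and take a limit, and we simplify the proof in two ways. First, we glue by running a Markov chain of whole sample points along a deterministic partition. Every term of the chain has the original law, so estimates can be made under the original measure. The theory of concatenated measures in \cite[Section~4]{BS} is thereby replaced by Proposition~\ref{PRes}.

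Second, we bypass the hardest part of the limit argument. In \cite{BS} the characteristics of the glued processes are shown to come uniformly close to the integrals of the mimicking coefficients. That argument uses three auxiliary step processes, conditioning at random times, uniform integrability and a convergence theorem for discrete-time martingales, and it is followed by a limit theorem for semimartingales. We need none of this. A martingale problem involves only the \emph{expectation} of the error in the coefficients against a bounded function of the past. For the error at a partition time this expectation is exactly zero, and the remainder is controlled by the single inequality \eqref{key}.

Besides the plan, we take from \cite{BS} the canonical space, the construction of the coefficients, the idea of shifting the partition and the use of fixed marginals to handle discontinuous coefficients. The shifting device goes back at least to Doob \cite[Chapter~IX]{Doob}, and the identification of weak limits through martingale problems is due to Stroock and Varadhan \cite{SV}. No result from the mimicking literature is invoked. Beyond measure theory, we use only Prokhorov's theorem, the usual tightness criterion for continuous processes, It\^o's formula, L\'evy's characterization of Brownian motion and the Dambis--Dubins--Schwarz theorem.

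Section~\ref{SEx}, on which the proof does not depend, illustrates the construction, and Section~\ref{SMain} states the theorem. Section~\ref{SRes} builds the resampled process, Section~\ref{SCond} defines the coefficients and Section~\ref{SApprox} chooses the partition. The proof is completed in Section~\ref{SProof}.

\section{Guiding example}\label{SEx}

Let $X_0,X_1,\ldots$ be integrable random variables on a Polish probability space $(\Omega,\P)$, and set $b_i=X_{i+1}-X_i$. Draw $\omega_0$ from $\P$. Having drawn $\omega_{i-1}$, draw $\omega_i$ from $\P$ conditioned on $X_i$ taking the value $X_i(\omega_{i-1})$. Each $\omega_i$ has law $\P$, so $X_i'=X_i(\omega_i)$ has the law of $X_i$. The increment $X'_{i+1}-X'_i$ is $b_i(\omega_i)$, and the error
\[
g_i=b_i-\E[b_i\mid X_i],
\]
evaluated at $\omega_i$, has mean zero given $\omega_0,\ldots,\omega_{i-1}$. Thus the drift of $X'$ depends only on time and the current value. This is the discrete-time construction of \cite[Section~2]{BS}, phrased in terms of sample points.

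In continuous time the same cancellation occurs at the resampling times, but only there, so those times must be representative. To see that a small mesh is not enough, let $J\subset[1,2]$ be a compact set of positive measure containing no rational number. Let $\xi$ be standard normal, let $\eta$ be an independent fair random sign, and set
\[
X_t=\bigl(\xi+\eta t,\ \eta\operatorname{dist}(t,J)\bigr).
\]
For $t\notin J$ the value $X_t$ determines $(\xi,\eta)$, so resampling at rational times changes nothing. For $t\in J$, however, the drift $\eta$ of the first component differs from $\E[\eta\mid X_t]=\tanh(t(\xi+\eta t))$. We therefore choose the partition so that the error is close in $L^1$ to its value at the last resampling time.

\section{Main result}\label{SMain}

Let $\sE$ be a Polish space. We write $C^{\sE}$ for the continuous paths $[0,\infty)\to\sE$ and $C_0^d$ for the continuous $\R^d$-valued paths starting at zero, both with the topology of locally uniform convergence. Vectors, matrices and pairs of these carry the Euclidean norm and inner product.

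\begin{definition}[{\cite[Definition~3.1]{BS}}]
A map $\Phi\colon\sE\times C_0^d\to C^{\sE}$ is an \emph{updating function} if, for all $(e,x)$ and all $s,t\ge0$,
\begin{align}
\Phi_0(e,x)&=e,\label{U1}\\
\Phi_{s\wedge t}(e,x)&=\Phi_{s\wedge t}\bigl(e,x(\cdot\wedge t)\bigr),\label{U2}\\
\Phi_{t+s}(e,x)&=\Phi_s\bigl(\Phi_t(e,x),\,x(t+\cdot)-x(t)\bigr).\label{U3}
\end{align}
\end{definition}

Examples are $\Phi_t(e,x)=e+x(t)$ and its augmentations by the running maximum or the running integral.

\begin{theorem}[Brunick and Shreve]\label{TMain}
On a filtered probability space $(\Omega,\sF,\{\sF_t\},\P)$, let $W$ be an $r$-dimensional Brownian motion. Let $b$ and $\sigma$ be measurable adapted processes, with values in $\R^d$ and $\R^{d\times r}$, such that
\[
\E\int_0^t\bigl(\|b_u\|+\|\sigma_u\sigma_u^{tr}\|\bigr)\,du<\infty,\qquad t\ge0.
\]
Let $Z_0$ be an $\sF_0$-measurable random element of $\sE$, let $\Phi$ be a continuous updating function, and set
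\[
Y_t=\int_0^tb_u\,du+\int_0^t\sigma_u\,dW_u,\qquad Z=\Phi(Z_0,Y).
\]
Then there are Borel functions $\bhat\colon[0,\infty)\times\sE\to\R^d$ and $\sigmahat\colon[0,\infty)\times\sE\to\R^{d\times d}$ and a Lebesgue-null set $N$ such that
\begin{equation}\label{GD}
\bhat(t,Z_t)=\E[b_t\mid Z_t],\qquad
\sigmahat\sigmahat^{tr}(t,Z_t)=\E[\sigma_t\sigma_t^{tr}\mid Z_t],\qquad \P\text{-a.s.},\ t\notin N.
\end{equation}
Moreover, some filtered probability space carries a $d$-dimensional Brownian motion $\What$ and continuous adapted processes $\Yhat$ and $\Zhat$ with
\begin{equation}\label{SDE}
\Yhat_t=\int_0^t\bhat(u,\Zhat_u)\,du+\int_0^t\sigmahat(u,\Zhat_u)\,d\What_u,\qquad
\Zhat=\Phi(\Zhat_0,\Yhat),
\end{equation}
such that $\Zhat_t$ has the law of $Z_t$ for every $t\ge0$.
\end{theorem}

\begin{remark}
The $\sF_0$-measurability of $Z_0$ is implicit in \cite{BS} and explicit in \cite{LL}. The statement is false without it. Indeed, if $Y=W$ is scalar and $Z_t=(W_1,W_t)$, then $\Yhat$ must be a Brownian motion independent of $\Zhat_0$, while matching the laws at $t=1$ forces $\Yhat_1$ to equal the first coordinate of $\Zhat_0$.
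\end{remark}

We may take the given filtration to be complete. Throughout, we write
\[
c=\sigma\sigma^{tr},\qquad a=(b,c),\qquad A_t=(B_t,C_t)=\int_0^ta_u\,du,\qquad M=Y-B.
\]
Thus $M$ is a continuous square-integrable martingale with quadratic variation matrix $C$. This is all we use about $W$ and $\sigma$.

\section{Resampled process}\label{SRes}

In this section we assume that $\Omega$ is Polish, that $\sF$ is its Borel $\sigma$-field and that $a$ is progressively measurable. Step~1 of Section~\ref{SProof} reduces the theorem to this case.

Fix a \emph{partition}, that is, deterministic times $0=t_0<t_1<\cdots$ tending to infinity. Let $p_i(z,\cdot)$ be a regular conditional distribution of $\P$ given $Z_{t_i}=z$. Under a measure $\P'$, let $\omega_0,\omega_1,\ldots$ be the $\Omega$-valued Markov chain in which $\omega_0$ has law $\P$ and, for $i\ge1$, the conditional law of $\omega_i$ given
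\[
\sH_i=\sigma(\omega_j:j<i)
\]
is $p_i(Z_{t_i}(\omega_{i-1}),\cdot)$. On the $i$th interval we read the process from $\omega_i$:
\[
Z'_u=Z_u(\omega_i),\qquad a'_u=a_u(\omega_i),\qquad
Y'_u=Y'_{t_i}+(Y_u-Y_{t_i})(\omega_i),\qquad t_i\le u<t_{i+1},
\]
where $Y'$ is continuous and starts at zero. We glue the increments of $A$ and $M$ in the same way to obtain $A'=(B',C')$ and $M'=Y'-B'$.

\begin{proposition}\label{PRes}
The resampled process has the following properties.
\begin{enumerate}
\item[(a)] Every $\omega_i$ has law $\P$. In particular, $(Z'_u,a'_u)$ has the law of $(Z_u,a_u)$ for each $u$, and $A'=\int_0^\cdot a'_u\,du$ almost surely.
\item[(b)] If $F\in L^1(\P)$ and $\E[F\mid Z_{t_i}]=0$, then $\E'[F(\omega_i)\mid\sH_i]=0$.
\item[(c)] $Z'=\Phi(Z'_0,Y')$ almost surely.
\item[(d)] $M'$ is a continuous square-integrable martingale with quadratic variation $C'$, in a filtration $\{\sG_u\}$ to which $Z'$, $Y'$ and $A'$ are adapted.
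\end{enumerate}
\end{proposition}

\begin{pf}
\end{pf}
\vspace{-\baselineskip}
\begin{proof}
For $i=0$, parts (a) and (b) are immediate. If $\omega_{i-1}$ has law $\P$, then by construction $\E'[F(\omega_i)\mid\sH_i]$ is the random variable $\E[F\mid Z_{t_i}]$ evaluated at $\omega_{i-1}$. This gives (b), and taking expectations gives (a) by induction.

The measure $p_i(z,\cdot)$ is carried by $\{Z_{t_i}=z\}$ for almost every $z$ under the law of $Z_{t_i}$. Hence $Z_{t_i}(\omega_i)=Z_{t_i}(\omega_{i-1})$ almost surely. By \eqref{U2} and \eqref{U3}, the path of $\Phi(e,x)$ on $[t_i,t_{i+1}]$ is determined by its value at $t_i$ and the increments of $x$ on that interval. Induction on $i$, starting from \eqref{U1}, shows that $\Phi(Z_0',Y')=Z(\omega_i)$ on $[t_i,t_{i+1}]$. This is (c).

For (d), set $\sG_u=\sH_i\vee\omega_i^{-1}(\sF_u)$ for $t_i\le u<t_{i+1}$. Let $t_i\le u<v\le t_{i+1}$ and $D\in\sF_u$. Since $Z_{t_i}$ is $\sF_u$-measurable, (b) applies to $F=\ind_D(M_v-M_u)$. So $M'_v-M'_u$ integrates to zero over every set $G\cap\{\omega_i\in D\}$ with $G\in\sH_i$. These sets form a $\pi$-system generating $\sG_u$, and therefore $M'$ is a martingale. On $[t_i,t_{i+1}]$ the increments of $(M',C')$ have the same joint law as those of $(M,C)$. This gives square integrability. It also identifies the quadratic variation, which is a limit in probability of sums of products of increments.
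\end{proof}

\section{Conditional expectations}\label{SCond}

The next result is a case of \cite[Proposition~5.1]{BS}, and we include its proof. Let $K$ be the closed convex set of pairs consisting of a vector in $\R^d$ and a symmetric positive semidefinite $d\times d$ matrix.

\begin{proposition}\label{PCond}
There are a Borel function $\ahat=(\bhat,\chat)\colon[0,\infty)\times\sE\to K$ and a Borel null set $N$ such that, for $t\notin N$, the variable $a_t$ is integrable and
\begin{equation}\label{cond}
\ahat(t,Z_t)=\E[a_t\mid Z_t]\qquad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
For each integer $k\ge0$, regard $[k,k+1)\times\Omega$ as a probability space under $dt\times\P$. The conditional expectation of $a$ given the map $(t,\omega)\mapsto(t,Z_t(\omega))$ is $K$-valued, so it has the form $\ahat(t,Z_t)$ with $\ahat$ Borel and $K$-valued. For a Borel set $O\subset\sE$, the function
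\[
t\mapsto\E\bigl[(a_t-\ahat(t,Z_t))\ind_O(Z_t)\bigr]
\]
integrates to zero over every bounded Borel set, and so vanishes almost everywhere. One null set $N$ serves for all $O$ in a countable generating $\pi$-system that contains $\sE$. Add to $N$ the times at which $a_t$ or $\ahat(t,Z_t)$ is not integrable. The $\pi$--$\lambda$ theorem now gives \eqref{cond}.
\end{proof}

We define the \emph{error} by $g_t=a_t-\ahat(t,Z_t)$ for $t\in(0,\infty)\setminus N$, and by $g_t=0$ for all other real $t$. Then
\begin{equation}\label{g}
\E[g_t\mid Z_t]=0\quad\text{and}\quad\E\int_0^t\|g_u\|\,du<\infty\qquad\text{for \emph{every} }t\ge0.
\end{equation}

\section{Approximation}\label{SApprox}

We choose the partition by Doob's averaging argument; compare \cite[Section~6.2]{BS}.

\begin{proposition}\label{PGrid}
For each positive integer $n$ there is a partition of mesh at most $1/n$ such that, with $\tau_n(u)$ denoting the last partition time not exceeding $u$,
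\begin{equation}\label{grid}
\E\int_0^n\|g_u-g_{\tau_n(u)}\|\,du\le\frac1n.
\end{equation}
\end{proposition}

\begin{proof}
Set $\rho(v)=\E\int_0^n\|g_u-g_{u-v}\|\,du$. Continuity of translation in $L^1(\R)$ and dominated convergence show that $\rho(v)\to0$ as $v\downarrow0$. Choose $h\in(0,1/n]$ such that $\rho\le1/n$ on $[0,h]$. Let $[u]_\theta$ be the last point of $\theta+h\mathbb{Z}$ not exceeding $u$. If $\theta$ is uniform on $[0,h)$, then so is $u-[u]_\theta$. Hence
\[
\frac1h\int_0^h\E\int_0^n\|g_u-g_{[u]_\theta}\|\,du\,d\theta=\frac1h\int_0^h\rho(v)\,dv\le\frac1n.
\]
Fix a value of $\theta$ that does at least as well as this average, and let the partition consist of $0$ and the positive points of $\theta+h\mathbb{Z}$. Since $g$ vanishes on $(-\infty,0]$, we have $g_{\tau_n(u)}=g_{[u]_\theta}$.
\end{proof}

\section{Proof of Theorem \ref{TMain}}\label{SProof}

\step{1}{Coefficients and canonical space}
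Take $\ahat=(\bhat,\chat)$ from Proposition~\ref{PCond}, and let $\sigmahat$ be the positive semidefinite square root of $\chat$. This proves \eqref{GD}.

Now replace $a_t$ by $\lim_{k\to\infty}k(A_t-A_{(t-1/k)^+})$ where this limit exists, and by zero elsewhere. By Lebesgue's differentiation theorem, $a$ changes only on a $dt\times\P$-null set. So $A$ is unchanged, and \eqref{cond} still holds after enlarging $N$. The processes $Z$, $M$ and $a$ are now progressively measurable functions of $(Z_0,Y,A)$. We may therefore take this triple to be the coordinate map on the Polish space $\Omega=\sE\times C_0^d\times C_0^{d+d^2}$, with its natural filtration. Because the triple was adapted to the original filtration, $M$ remains a martingale with quadratic variation $C$.

Define $g$ on this space, and resample along the $n$th partition of Proposition~\ref{PGrid}. We write a superscript $n$ in place of the prime, and we suppress the dependence of $t_i$, $\omega_i$, $\sH_i$ and $\sG_u$ on $n$.

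\step{2}{Tightness and agreement of one-dimensional distributions}
For $T,R,\delta>0$, Proposition~\ref{PRes}(a) gives
\[
\E^n\sup_{0\le u\le v\le T\wedge(u+\delta)}\|A^n_v-A^n_u\|
\le R\delta+\E\int_0^T\|a_u\|\ind_{\{\|a_u\|>R\}}\,du.
\]
The right-hand side does not depend on $n$, and it is small if we take $R$ large and then $\delta$ small. Thus the moduli of continuity of the $A^n$ on $[0,T]$ tend to zero in probability, uniformly in $n$. Since $A^n_0=0$, the laws of the $A^n$ are tight \cite[Theorem~2.4.10]{KS}.

By the Dambis--Dubins--Schwarz theorem \cite[Theorem~V.1.7]{RY}, a continuous real local martingale starting at zero is, on an extension of the probability space, a Brownian motion run at its quadratic variation. So the $j$th component of $Y^n$ has the form
\[
Y^{n,j}=B^{n,j}+\beta^{n,j}\circ C^{n,jj}
\]
with $\beta^{n,j}$ a Brownian motion. The laws of the triples $(B^{n,j},\beta^{n,j},C^{n,jj})$ are tight, and addition and composition are continuous for locally uniform convergence. Hence the laws of the $Y^n$ are tight.

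The law of $Z_0^n$ does not depend on $n$. By Prokhorov's theorem, the laws $\Phat^n$ of $(Z^n_0,Y^n)$ on $\widehat\Omega=\sE\times C_0^d$ converge weakly, along a subsequence, to a measure $\Phat$. All limits below are taken along this subsequence. On $\widehat\Omega$ set
\[
\Yhat(e,x)=x,\qquad\Zhat(e,x)=\Phi(e,x),\qquad
\widehat\sF_t=\sigma(\Zhat_0,\Yhat_u:u\le t).
\]
The process $\Zhat$ is adapted by \eqref{U2}. Proposition~\ref{PRes}(a),(c) and the continuity of $\Phi$ show that
\begin{equation}\label{marg}
\Zhat_u\text{ has the law of }Z_u\text{ under each }\Phat^n\text{ and under }\Phat,\qquad u\ge0.
\end{equation}

\step{3}{Passage to the limit}
Fix $f\in C_c^\infty(\R^d)$ and write $Df=(\nabla f,\frac12\nabla^2f)$. Choose $L$ such that
\[
\|Df(y)\|\le L,\qquad\|Df(y)-Df(y')\|\le L\,(1\wedge\|y-y'\|),\qquad y,y'\in\R^d.
\]
Fix $0\le s<t$ and a continuous $\widehat\sF_s$-measurable function $H\colon\widehat\Omega\to[-1,1]$. For a Borel function $\varphi\colon[0,t]\times\sE\to\R^{d+d^2}$ with $\E\int_0^t\|\varphi(u,Z_u)\|\,du<\infty$, put
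\[
\Lambda_\varphi=H\Bigl(f(\Yhat_t)-f(\Yhat_s)-\int_s^tDf(\Yhat_u)\cdot\varphi(u,\Zhat_u)\,du\Bigr).
\]
If $\varphi$ is bounded and continuous, then so is $\Lambda_\varphi$, and hence $\Ehat^n\Lambda_\varphi\to\Ehat\Lambda_\varphi$. By \eqref{marg}, the expectation of $|\Lambda_\varphi-\Lambda_{\ahat}|$ under any $\Phat^n$ or under $\Phat$ is at most
\[
L\,\E\int_0^t\|\varphi(u,Z_u)-\ahat(u,Z_u)\|\,du.
\]
This can be made arbitrarily small, because bounded continuous functions are dense in $L^1$ of any finite Borel measure on $[0,t]\times\sE$. Therefore
\begin{equation}\label{lim}
\Ehat^n\Lambda_{\ahat}\longrightarrow\Ehat\Lambda_{\ahat}.
\end{equation}

\step{4}{The error vanishes}
Let $H^n=H(Z^n_0,Y^n)$, which is $\sG_s$-measurable. By Proposition~\ref{PRes}(d) and It\^o's formula, $f(Y^n)-\int_0^\cdot Df(Y^n_u)\cdot a^n_u\,du$ is a martingale. For almost every $u\in[t_i,t_{i+1})$ we have $a^n_u-\ahat(u,Z^n_u)=g_u(\omega_i)$. Using Proposition~\ref{PRes}(c), we obtain
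\[
\Ehat^n\Lambda_{\ahat}=\int_s^t\varepsilon_n(u)\,du,\qquad\text{where}\quad
\varepsilon_n(u)=\E^n\bigl[H^nDf(Y^n_u)\cdot g_u(\omega_i)\bigr],\quad t_i\le u<t_{i+1}.
\]
We always have $|\varepsilon_n(u)|\le L\,\E\|g_u\|$. If $u\ge s+1/n$, then $t_i>s$, so $H^n$ and $Y^n_{t_i}$ are $\sH_i$-measurable. Proposition~\ref{PRes}(b) and \eqref{g} then give
\[
\E^n\bigl[H^nDf(Y^n_{t_i})\cdot g_{t_i}(\omega_i)\bigr]=0.
\]
Subtract this from $\varepsilon_n(u)$. Since $Y^n_u-Y^n_{t_i}=(Y_u-Y_{t_i})(\omega_i)$ and $\omega_i$ has law $\P$, we get
\begin{equation}\label{key}
|\varepsilon_n(u)|\le L\,\E\Bigl[\bigl(1\wedge\|Y_u-Y_{\tau_n(u)}\|\bigr)\|g_u\|+\|g_u-g_{\tau_n(u)}\|\Bigr],\qquad u\ge s+\frac1n.
\end{equation}
For $n\ge t$, it follows from \eqref{grid} that
\[
|\Ehat^n\Lambda_{\ahat}|\le L\,\E\int_s^{s+1/n}\|g_u\|\,du
+L\,\E\int_0^t\bigl(1\wedge\|Y_u-Y_{\tau_n(u)}\|\bigr)\|g_u\|\,du+\frac Ln.
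\]
The right-hand side tends to zero by dominated convergence, since $Y$ is continuous. So \eqref{lim} gives $\Ehat\Lambda_{\ahat}=0$. The functions $H$ are closed under multiplication and generate $\widehat\sF_s$. By the monotone class theorem,
\begin{equation}\label{MP}
f(\Yhat)-\int_0^\cdot Df(\Yhat_u)\cdot\ahat(u,\Zhat_u)\,du
\quad\text{is a $\Phat$-martingale for every }f\in C_c^\infty(\R^d).
\end{equation}

\step{5}{Construction of the Brownian motion}
This step is standard. Pass to the usual augmentation of $\{\widehat\sF_t\}$, and omit the argument $(u,\Zhat_u)$ from the coefficients. In \eqref{MP} take $f$ equal to $y_j$ or $y_jy_k$ on a large ball, and stop when $\Yhat$ leaves the ball. This shows that
\[
\Mhat=\Yhat-\int_0^\cdot\bhat\,du\qquad\text{and}\qquad
\Yhat^j\Yhat^k-\int_0^\cdot\bigl(\Yhat^j\bhat^k+\Yhat^k\bhat^j+\chat^{jk}\bigr)\,du
\]
are continuous local martingales. Comparison with It\^o's product rule shows that $\Mhat$ has quadratic variation $\int_0^\cdot\chat\,du$.

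Adjoin an independent $d$-dimensional Brownian motion $\beta$. Let $\sigmahat^{\dagger}$ be the Moore--Penrose inverse of the symmetric matrix $\sigmahat$, so that $Q=\sigmahat^{\dagger}\sigmahat=\sigmahat\sigmahat^{\dagger}$ is the orthogonal projection onto its range. Set
\[
\What=\int_0^\cdot\sigmahat^{\dagger}\,d\Mhat+\int_0^\cdot(I-Q)\,d\beta.
\]
The quadratic variation of $\What$ has density $Q+(I-Q)=I$, so $\What$ is a Brownian motion by L\'evy's theorem. Moreover, $\Mhat-\int_0^\cdot\sigmahat\,d\What=\int_0^\cdot(I-Q)\,d\Mhat$ has zero quadratic variation and therefore vanishes. This is \eqref{SDE}, and \eqref{marg} gives the equality of laws. \qed

\end{document}
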